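\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\FF}{\mathbb F}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gn}{\mathfrak n}
\newcommand{\go}{\mathfrak o}
\newcommand{\bk}{\mathbf k}
\newcommand{\mm}{\mathsf m}
\newcommand{\nn}{\mathsf n}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
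\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\fo}{fo}

\title[Optimal integrality of Hecke eigenvalues]{Optimal integrality of Hecke eigenvalues for Siegel modular forms of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Satake parameters of Hilbert-Siegel modular forms of any integral weight satisfy the Katz-Mazur inequality. For Siegel modular forms, we show that this inequality is best possible in every weight in which non-zero forms exist. This sharpens the integrality theorems of Sakugawa and Sugiyama. As an application, we prove the same inequality for the coherent cohomology of Siegel modular varieties in all weights and all degrees, as conjectured by Fakhruddin and Pilloni. We also prove its converse, and thus determine all spherical Hecke operators at $p$ whose eigenvalues on coherent cohomology are $p$-integral at every level prime to $p$.
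\end{abstract}

\maketitle

\section{Introduction}

A Hecke operator at $p$ is expected to have integral eigenvalues after multiplication by a power of $p$ depending only on the weight. Sakugawa and Sugiyama \cite[Theorems 1.1 and 1.2]{SS} proved this for Hilbert modular forms and for vector-valued Siegel modular forms, with explicit powers of $p$ and with no cohomologicality assumption.

In this paper, we ask for the best possible power. We give a lower bound for the valuations of the eigenvalues of every spherical Hecke operator on Hilbert-Siegel modular forms. We then prove its optimality in the Siegel case, and extend both results to higher coherent cohomology.

\subsection{Case of Hilbert-Siegel modular forms}
By a weight of degree $n\ge1$ we mean $k=(k_1,\dots,k_n)\in\Z^n$ with $k_1\ge\dots\ge k_n$. Set
$$\lambda(k)=(k_1-1,k_2-2,\dots,k_n-n).$$
Let $\eta(k)$ be the vector of the absolute values $|k_i-i|$ in non-increasing order, and let $s_r(k)$ be the sum of its first $r$ entries.

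Let $F$ be a totally real number field and $\bk=(k_\sigma)_{\sigma:F\to\R}$ a family of weights of degree $n$. No parity condition is imposed. For a non-zero ideal $\gn$, let $M_\bk(\Gamma(\gn))$ be the space of holomorphic modular forms of weight $\bk$ for the principal congruence subgroup $\Gamma(\gn)\subset\Sp_{2n}(\Ocal_F)$. For a prime $\gp\nmid\gn$, the complex spherical Hecke algebra $\Hcal$ of $\Sp_{2n}(F_\gp)$ acts on this space. We write the Satake isomorphism as
$$\Hcal\ni h\longmapsto\hat h=\sum_{\mu\in\Z^n}c_\mu(h)x^\mu\in\C[x_1^{\pm1},\dots,x_n^{\pm1}]^W,$$
where $W$ is the group of signed permutations. For $0\le r\le n$, define $e_r\in\Hcal$ by requiring that $\hat e_r$ be the $r$th elementary symmetric function of $x_1,x_1^{-1},\dots,x_n,x_n^{-1}$. For a valuation $v$ of $\C$ (see \S\ref{notation}), put
\begin{equation}\label{defw}
w_\bk(h)=\min_\mu\Big\{v(c_\mu(h))+\sum_\sigma v(\sigma\gp)\langle\mu,\eta(k_\sigma)\rangle\Big\}.
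\end{equation}

\begin{thm}\label{main}
For any $h\in\Hcal$ and any valuation $v$, every eigenvalue $\alpha$ of $h$ on $M_\bk(\Gamma(\gn))$ satisfies $v(\alpha)\ge w_\bk(h)$. In particular, the eigenvalues of $e_r$ belong to $\prod_\sigma\sigma(\gp)^{-s_r(k_\sigma)}\,\overline\Z$.
\end{thm}

For $F=\Q$ and $v(p)=1$, this says that the sum of the $r$ largest numbers $|v(x_i)|$ is at most $s_r(k)$, where $(x_i)$ is the Satake parameter at $p$ of an eigenform. In other words, the Newton polygon of the standard Euler factor lies on or above the Hodge polygon. This is the Katz-Mazur inequality.

For cohomological cusp forms, the inequality is due to V.~Lafforgue \cite{Laf}. Our proof covers all weights, and it shows that the operators with $w_\bk(h)\ge0$ preserve the integrality of Fourier coefficients (Theorem \ref{preserve}). Following Mizumoto \cite{Mi} and \cite{SS}, we reduce the problem to the divisibility of exponential sums. The new point is to estimate them for $e_r$, which requires cancellation among different double cosets (Lemma \ref{expsum}). The form of this estimate was suggested by Andrianov's factorization of the standard Hecke polynomial \cite{An}. For explicit formulas on Fourier coefficients, see also Hafner and Walling \cite{HW}.

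\subsection{Case of Siegel modular forms}
In the rest of the introduction, let $F=\Q$, $\gp=(p)$ and $v(p)=1$. By Weissauer's vanishing theorem \cite{We}, a non-zero modular form of weight $k$ can exist only if
\begin{equation}\label{unitary}
\#\{i\mid k_i>k_n\}+\#\{i\mid k_i>k_n+1\}\le2k_n.
\end{equation}
Define $e_*\in\Hcal$ by $\hat e_*=\prod_i(x_i+2+x_i^{-1})$. For $h\ne0$, we consider the equality
\begin{equation}\label{sharp}
\inf\{v(\alpha)\mid\alpha\text{ is an eigenvalue of $h$ on }M_k(\Gamma(N)),\ p\nmid N\}=w_k(h).
\end{equation}

\begin{thm}\label{optimal}
\begin{enumerate}
\item If $k_n\ge n$, then \eqref{sharp} holds for every non-zero $h\in\Hcal$. If $k_n\ge n+1$, it holds even when we restrict to cusp forms.
\item For every weight satisfying \eqref{unitary}, the equality \eqref{sharp} holds for $h=e_1,\dots,e_n,e_*$. These infima are approached by a single sequence of eigenforms.
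\end{enumerate}
\end{thm}

Thus, in every weight in which non-zero forms exist, the Hodge polygon is a limit of Newton polygons of holomorphic eigenforms. The assertion (1) does not extend to all weights, as $k=0$ shows. The proof of Theorem \ref{optimal} uses the functorial transfer of Cai, Friedberg and Kaplan \cite{CFK}, but not Arthur's endoscopic classification.

Let $T(p)$ and $T_{j,n-j}(p^2)$ $(1\le j\le n)$ be the classical operators, normalized as in \cite[\S2.3]{SS}. Set $d_i=n+(n-1)+\dots+(n-i+1)$ and $g(l)=\lfloor l/2\rfloor(\lfloor l/2\rfloor+1)$, and put
\begin{align*}
a(k)&=\sum_{i=1}^n\max(i-k_i,0),\\
b_j(k)&=n(n+1)-\sum_{i=1}^nk_i+\max_{0\le i\le n-j}\{s_i(k)-d_i-g(n-j-i)\}.
\end{align*}

\begin{cor}\label{classical}
For $p\nmid N$, the eigenvalues of $p^{a(k)}T(p)$ and of $p^{b_j(k)}T_{j,n-j}(p^2)$ on $M_k(\Gamma(N))$ are algebraic integers. Under \eqref{unitary}, $a(k)$ is the least rational exponent with this property for all such $N$. The same is true of $b_j(k)$ if $k_n\ge n$.
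\end{cor}

In \cite[Theorem 1.2]{SS}, the exponent for $T(p)$ is $\sum_i\max(i-k_n,0)$, and the exponent for $T_{j,n-j}(p^2)$ is $n\max(n+1-k_n,0)$. For example, when $k_n\ge n+1$ the latter is $0$, whereas $b_j(k)=-\sum_{i>n-j}(k_i-n-1)$. Theorem \ref{main} also gives divisibilities which cannot be seen on single double cosets. In the scalar weight $n\ge2$, for instance, the operator $T_1$ of \S\ref{sums} has $w_k(T_1)=0$ and $w_k(T_1+1)=1$.

\subsection{Applications to coherent cohomologies}
Let $N\ge3$ be prime to $p$, and let $\Ocal$ be the valuation ring of $v$ in $L=\Q(\zeta_N)$. Let $X=X_N$ be a smooth projective toroidal compactification over $\Ocal$ of the moduli scheme $X^\circ$ of principally polarized abelian $n$-folds with symplectic level $N$ structure \cite{FC}. Put $D=X-X^\circ$. Let $\Ecal_k$ be the canonical extension of the automorphic bundle of weight $k$, so that $H^0(X_\C,\Ecal_k)=M_k(\Gamma(N))$.

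\begin{thm}\label{coherent}
Let $k$ be any weight, and let $\Ecal$ be $\Ecal_k$ or $\Ecal_k(-D)$.
\begin{enumerate}
\item If $h\in\Hcal$ is $\Q$-valued and $w_k(h)\ge0$, then $h$ preserves the image of $H^i(X,\Ecal)$ in $H^i(X_L,\Ecal)$ for every $i$. For any $h\in\Hcal$, every eigenvalue $\alpha$ of $h$ on $H^i(X_\C,\Ecal)$ satisfies $v(\alpha)\ge w_k(h)$.
\item For any non-zero $h\in\Hcal$, the infimum of these numbers $v(\alpha)$, over all $i$ and all $N$ prime to $p$, equals $w_k(h)$.
\end{enumerate}
Consequently, the $\Q$-valued operators whose eigenvalues are $v$-integral in all degrees and at all levels prime to $p$ form exactly the ring
$$\Z_{(p)}[p^{s_1(k)}e_1,\dots,p^{s_n(k)}e_n].$$
\end{thm}

The inequality in (1) is the Siegel case of a conjecture of Fakhruddin and Pilloni \cite[\S4]{FP}. They proved their conjecture for Hilbert modular varieties. In the symplectic case they treated the minuscule operator $T(p)$, so the sufficiency of $a(k)$ is due to them; see also \cite{Pi} for degree two. We use their method of extending a cohomological correspondence from codimension one. They further conjecture an action of the algebra on the integral complex $R\Gamma(X,\Ecal)$. We construct an endomorphism of this complex for each generator, but we do not prove that these endomorphisms commute.

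Boxer and Pilloni \cite{BP1}, \cite{BP2} obtained closely related slope bounds at Iwahori level. Those bounds concern Jacquet modules, which need not contain all Weyl conjugates of a Satake parameter.

\subsection{Organization of this paper}
In \S\ref{sec2}, we prove Theorem \ref{main} and compute the exponents in Corollary \ref{classical}. In \S\ref{sec3}, we deduce Theorem \ref{coherent} (1). Theorems \ref{coherent} (2) and \ref{optimal} are proved in \S\ref{sec4}.

\subsection{Notation}\label{notation}
A valuation means a valuation $v:\C\to\R\cup\{\infty\}$ extending $\operatorname{ord}_\ell$ for some prime $\ell$. A complex number is an algebraic integer if and only if all its valuations are non-negative. We write $v(\sigma\gp)$ for the minimum of $v$ on $\sigma(\gp)$. If $q$ is the norm of $\gp$, then $\sum_\sigma v(\sigma\gp)=v(q)$.

Let $\mathrm S_n(R)$ be the group of symmetric $n\times n$ matrices with entries in $R$. The Siegel parabolic subgroup $P$ of $G=\Sp_{2n}$ is generated by
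$$\mm(A)=\left[\begin{smallmatrix}A&0\\0&{}^tA^{-1}\end{smallmatrix}\right],\qquad\nn(b)=\left[\begin{smallmatrix}1_n&b\\0&1_n\end{smallmatrix}\right]\qquad(A\in\GL_n,\ b\in\mathrm S_n).$$
Let $\rho_k$ be the representation of $\GL_n$ of highest weight $k$, with a fixed model over $\Z$. We write $\binom mj_q$ for the Gaussian binomial coefficient, and set $d=n(n+1)/2$.

\section{Integrality of eigenvalues}\label{sec2}

\subsection{Abstract setting}
Fix a valuation $v$ and $\lambda\in\R^n$. For $0\ne h\in\Hcal$, put
$$w_\lambda(h)=\min_\mu\{v(c_\mu(h))+\langle\mu,\lambda\rangle\},$$
and let $\mu(h)$ be the lexicographically largest $\mu$ attaining the minimum. The number $w_\lambda(h)$ depends only on the orbit $W\lambda$. If $\lambda$ is dominant, that is, $\lambda_1\ge\dots\ge\lambda_n\ge0$, then $w_\lambda(e_r)=-(\lambda_1+\dots+\lambda_r)$.

\begin{lem}\label{gauss}
\begin{enumerate}
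\item We have $w_\lambda(hh')=w_\lambda(h)+w_\lambda(h')$ and $\mu(hh')=\mu(h)+\mu(h')$.
\item Write $h$ as a polynomial in $e_1,\dots,e_n$. Then $w_\lambda(h)$ is the minimum of $w_\lambda$ over the terms of this polynomial.
\end{enumerate}
\end{lem}
\begin{proof}
In the expansion of $c_{\mu(h)+\mu(h')}(hh')$, the term $c_{\mu(h)}(h)c_{\mu(h')}(h')$ has strictly smaller valuation than the others. This gives (1).

For (2), we may take $\lambda$ dominant. Let $\mu$ be the lexicographically largest exponent in $\hat h$. It is dominant. The monomial $e=\prod_re_r^{\mu_r-\mu_{r+1}}$, where $\mu_{n+1}=0$, has lexicographically largest term $x^\mu$ and satisfies $w_\lambda(e)=-\langle\mu,\lambda\rangle$. Since $c_{-\mu}(h)=c_\mu(h)$, we have $w_\lambda(c_\mu(h)e)\ge w_\lambda(h)$. Subtract $c_\mu(h)e$ and repeat. After finitely many steps, $h$ is written as a sum of terms with $w_\lambda\ge w_\lambda(h)$.
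\end{proof}

The next lemma follows at once from Lemma \ref{gauss}.

\begin{lem}\label{machine}
Let $M$ be an $\Hcal$-module and $v^*:M\to\R\cup\{\infty\}$ a function, finite on $M-\{0\}$, such that $v^*(cf)=v(c)+v^*(f)$ and $v^*(f+f')\ge\min(v^*(f),v^*(f'))$. If the inequality
$$v^*(hf)\ge w_\lambda(h)+v^*(f)\qquad(f\in M)$$
holds for $h=e_1,\dots,e_n$, then it holds for all $h\in\Hcal$. In that case every eigenvalue $\alpha$ of $h$ satisfies $v(\alpha)\ge w_\lambda(h)$.
\end{lem}

\subsection{Exponential sums over symmetric matrices}\label{sums}
Fix a non-trivial additive character $\psi$ of $\FF_q$. We allow $q$ to be even. For a quadratic form $Q=\sum_{i\le j}Q_{ij}Y_iY_j$ on $\FF_q^m$ and $B\in\mathrm S_m(\FF_q)$, set $\langle Q,B\rangle=\sum_{i\le j}Q_{ij}B_{ij}$. Then
$$\langle Q,y\,{}^ty\rangle=Q(y),\qquad\langle Q,y\,{}^tz+z\,{}^ty\rangle=Q(y,z):=Q(y+z)-Q(y)-Q(z).$$
Given any sequence $u_0,u_1,\dots$ of complex numbers, put
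$$\Gcal_m(Q)=\sum_{B\in\mathrm S_m(\FF_q)}u_{m-\rank B}\,\psi(\langle Q,B\rangle),\qquad\varepsilon(m)=\sum_{i=1}^m\lceil i/2\rceil.$$

\begin{lem}\label{expsum}
For every $Q$, we have $\Gcal_m(Q)\in\sum_{j=0}^m\Z\,q^{\varepsilon(m)-\varepsilon(j)}\Gcal_j(0)$.
\end{lem}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Any form is obtained from $0$ by adding monomials. After permuting the variables, it therefore suffices to compare $Q$ with $Q'=Q+cY_1^2$ or $Q'=Q+cY_1Y_2$. Put $V_1=\{Y_1=0\}$ and $V_2=\{Y_1=Y_2=0\}$. The forms $Q$ and $Q'$ agree on $V_1$. Since $\varepsilon(m)-\varepsilon(m-2)=m$, it is enough to show
\begin{equation}\label{step}
\Gcal_m(Q')-\Gcal_m(Q)\in\Z\,q^{\lceil m/2\rceil}\Gcal_{m-1}(Q|_{V_1})+\Z\,q^m\Gcal_{m-2}(Q|_{V_2}),
\end{equation}
where the last term is omitted if $m=1$.

First, consider the matrices with $B_{11}\ne0$. They are uniquely written as $B=t\,y\,{}^ty+B'$ with $t\ne0$, $y_1=1$ and $B'$ supported on the last $m-1$ rows and columns. We have $\rank B=\rank B'+1$. Their contribution to $\Gcal_m(Q)$ is $\Gcal_{m-1}(Q|_{V_1})$ times
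$$\sum_{t\ne0}\sum_{y_1=1}\psi(tQ(y))=q\,\frac{N(Q)-N(Q|_{V_1})}{q-1}-q^{m-1},$$
where $N(\cdot)$ is the number of zeros. On replacing $Q$ by $Q'$, this integer changes by $q(N(Q')-N(Q))/(q-1)$. The number of zeros of a quadratic form in $m$ variables is divisible by $q^{\lceil m/2\rceil-1}$ (see \cite{Ax}). This accounts for the first term of \eqref{step}.

The matrices with $B_{11}=0$ contribute equally to $\Gcal_m(Q)$ and $\Gcal_m(Q')$, unless $Q'=Q+cY_1Y_2$ and $B_{12}\ne0$. In that case, write uniquely
$$B=t(y\,{}^tz+z\,{}^ty)+t'z\,{}^tz+B'',$$
where $t\ne0$, $t'\in\FF_q$, $(y_1,y_2)=(1,0)$, $(z_1,z_2)=(0,1)$, and $B''$ is supported on the last $m-2$ rows and columns. Then $\rank B=\rank B''+2$. The contribution to the difference is $\Gcal_{m-2}(Q|_{V_2})$ times
$$\sum_{t\ne0}\sum_{t',y,z}(\psi(tc)-1)\,\psi(tQ(y,z)+t'Q(z)).$$
The sums over $t'$ and $y$ show that only those $z$ with $Q(z)=0$ and $Q(V_2,z)=0$ contribute. For such $z$, the value $c_z=Q(y,z)$ is independent of $y$, and the contribution is
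$$q^{m-1}\sum_{t\in\FF_q}\{\psi(t(c_z+c))-\psi(tc_z)\}\in q^m\Z.$$
This proves \eqref{step}.
\end{proof}

Let $\go$ be the ring of integers of $F_\gp$ and $\varpi$ a uniformizer. For $0\le i\le n$, let $T_i\in\Hcal$ be the characteristic function of the double coset of $\mm(\operatorname{diag}(\varpi1_i,1_{n-i}))$. This double coset consists of all $g$ such that $\varpi g$ is integral and has rank $i$ modulo $\varpi$. By the triangularity of the Satake transform (see \cite{Ca}), $e_r$ is a $\Z[1/q]$-linear combination of $T_0,\dots,T_r$. For $A\in\GL_n(F_\gp)$ and a character $\chi$ of $\mathrm S_n(F_\gp/\go)$, set
$$S(h,A,\chi)=\sum_{b\in\mathrm S_n(F_\gp/\go)}h(\mm(A)\nn(b))\chi(b).$$

\begin{prop}\label{local}
Suppose that $A$ has elementary divisors $\varpi^{\nu_1},\dots,\varpi^{\nu_n}$ with $\nu_1\ge\dots\ge\nu_n$. Then, for every $\chi$ and every weight $k$, we have
$$S(e_r,A,\chi)\in q^{\langle\nu,k\rangle-s_r(k)}\Z.$$
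\end{prop}
\begin{proof}
Let $h=\sum_ih_iT_i$, and form the sums $\Gcal_m$ with $u_j=h_{n-j}$. After changing $\chi$, we may assume $A=\operatorname{diag}(\varpi^{\nu_i})$. Then $S(h,A,\chi)=0$ unless $A=\operatorname{diag}(\varpi1_a,1_m,\varpi^{-1}1_c)$ with $a+m+c=n$.

Divide $b$ into blocks accordingly. The matrix $\varpi\mm(A)\nn(b)$ is integral if and only if $\varpi^2b_{11}$, $\varpi b_{12}$, $\varpi b_{22}$, $b_{13}$, $b_{23}$ and $b_{33}$ are integral. Its rank modulo $\varpi$ is then $a+c+\rank(\varpi b_{22}\bmod\varpi)$. Summing over $b_{11}$ and $b_{12}$, we find that $S(h,A,\chi)$ either vanishes or is given by
\begin{equation}\label{SG}
S(h,A,\chi)=q^{a(a+m+1)}\Gcal_m(Q)
\end{equation}
for some $Q$. If $\chi=1$, then \eqref{SG} holds with $Q=0$.

Now let $h=e_r$. The function $A\mapsto|\det A|^{(n+1)/2}S(h,A,1)$ is the constant term of $h$ along $P$. Its Satake transform on $\GL_n$ is therefore
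$$\hat e_r=\sum_{i+j=r}\mathsf e_i(x)\mathsf e_j(x^{-1}),$$
where $\mathsf e_i$ is the elementary symmetric function in $n$ variables. Recall that $q^{i(n-i)/2}\mathsf e_i(x^{\pm1})$ is the transform of the double coset of $\operatorname{diag}(\varpi^{\pm1}1_i,1_{n-i})$. We evaluate the resulting convolutions at $\operatorname{diag}(\varpi1_{n-m},1_m)$. Only the term with $i-j=n-m$ survives, and it counts the subspaces of codimension $j$ in $\FF_q^m$. Comparing with \eqref{SG}, we obtain
\begin{equation}\label{G0}
\Gcal_m(0)=\begin{cases}q^{-d_{n-m}-j(m-j)}\binom mj_q&\text{if }m=n-r+2j\text{ with }j\in\Z_{\ge0},\\0&\text{otherwise.}\end{cases}
\end{equation}
For $m\ge n-r$, set
$$\beta(m)=-d_{n-m}-\sum_{i=n-r+1}^m\lfloor i/2\rfloor.$$
The exponent of $q$ in \eqref{G0} is $\beta(m)$, and $\beta(m)-\beta(m-1)=\lceil m/2\rceil$. Hence Lemma \ref{expsum} shows that $\Gcal_m(Q)=0$ for $m<n-r$, and that $\Gcal_m(Q)\in q^{\beta(m)}\Z$ for $m\ge n-r$.

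It remains to compare exponents for $m\ge n-r$. As $a(a+m+1)-d_{n-m}=\sum_ii\nu_i$, we must show
\begin{equation}\label{comb}
\langle\nu,\lambda(k)\rangle+\sum_{i=n-r+1}^m\lfloor i/2\rfloor\le s_r(k).
\end{equation}
The $m$ entries of $\lambda(k)$ at the positions where $\nu$ vanishes are distinct integers. Thus the $i$th smallest of their absolute values is at least $\lfloor i/2\rfloor$. The left-hand side of \eqref{comb} is therefore at most the sum of the absolute values of $a+c+(m-n+r)=r$ different entries of $\lambda(k)$. This proves \eqref{comb}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\rho=\bigotimes_\sigma\rho_{k_\sigma}$ and $M_\bk=\bigcup_\gn M_\bk(\Gamma(\gn))$. For $\gamma=\left[\begin{smallmatrix}*&*\\C&D\end{smallmatrix}\right]\in G(F)$, put $f|\gamma(Z)=\rho(CZ+D)^{-1}f(\gamma Z)$. By strong approximation, the action $\gamma f=f|\gamma^{-1}$ extends to a smooth action of $G(\A_{F,\fin})$ on $M_\bk$. The Hecke operators are $hf=\sum_{g\in G(F_\gp)/G(\go)}h(g)gf$.

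Let $v(f)$ be the infimum of $v$ on the coordinates of the Fourier coefficients $a(T,f)$. The space $M_\bk$ is spanned by forms whose Fourier coefficients have algebraic integers as coordinates (\cite[Chapter V, \S1]{FC} for $F=\Q$, and \cite[Appendix A]{SS} in general). Hence $v(f)$ is finite for $f\ne0$.

Let $\ell$ be the residue characteristic of $v$, and set $R=\Ocal_F\otimes\Z_{(\ell)}$. Let $G^0\subset G(\A_{F,\fin})$ be the group of elements integral at all primes above $\ell$. It is the closure of $G(R)$. Put
$$v^*(f)=\inf_{g\in G^0}v(gf)=\inf_{\gamma\in G(R)}v(\gamma f).$$
The group $P(R)$ preserves $v$, and $P(R)\backslash G(R)/\Gamma(\gn)=P(F)\backslash G(F)/\Gamma(\gn)$ is finite. Thus $v^*(f)$ is finite for $f\ne0$.

\begin{thm}\label{preserve}
If $f\in M_\bk$ is fixed by $G(\go)$, then $v^*(hf)\ge w_\bk(h)+v^*(f)$ for all $h\in\Hcal$.
\end{thm}
\begin{proof}
By Lemma \ref{machine}, we may assume $h=e_r$, so that $w_\bk(h)=-\sum_\sigma v(\sigma\gp)s_r(k_\sigma)$. If $\gp\nmid\ell$, the assertion holds because $G(F_\gp)\subset G^0$ and $e_r$ is $\Z[1/q]$-valued.

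Suppose $\gp\mid\ell$. Then $G^0$ commutes with $h$ on the $G(\go)$-fixed vectors, so it suffices to bound $v(hf)$. By the Iwasawa decomposition,
$$hf=\sum_{A\in\GL_n(F_\gp)/\GL_n(\go)}\ \sum_{b\in\mathrm S_n(F_\gp/\go)}h(\mm(A)\nn(b))\,\nn(Ab\,{}^tA)_\gp\,\mm(A)_\gp f,$$
where the subscript indicates the action at $\gp$ only. The element $\nn(Ab\,{}^tA)_\gp$ multiplies the $T$th Fourier coefficient by $\chi_{T,A}(b)$, for a character $\chi_{T,A}$. This character is trivial on $\mathrm S_n(\go)$ whenever $a(T,\mm(A)_\gp f)\ne0$. Summing over such $A$, we have
\begin{equation}\label{fourier}
a(T,hf)=\sum_AS(h,A,\chi_{T,A})\,a(T,\mm(A)_\gp f).
\end{equation}

Choose $\varpi$ to generate $\gp R$, and take the representatives $A$ in the sets $\GL_n(R)\operatorname{diag}(\varpi^{\nu_i})$ with $\nu_1\ge\dots\ge\nu_n$. Then $\mm(A)_\gp f=(gf)|\mm(A)^{-1}$ for some $g\in G^0$. Its Fourier coefficients are obtained from those of $gf$ by applying $\rho({}^tA)^{-1}$. Every weight $\mu$ of $\rho_{k_\sigma}$ satisfies $\langle\nu,\mu\rangle\le\langle\nu,k_\sigma\rangle$, whence
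$$v(\mm(A)_\gp f)\ge v^*(f)-\sum_\sigma v(\sigma\gp)\langle\nu,k_\sigma\rangle.$$
On the other hand, Proposition \ref{local} applied to each $k_\sigma$ gives
$$v(S(e_r,A,\chi))\ge\sum_\sigma v(\sigma\gp)\{\langle\nu,k_\sigma\rangle-s_r(k_\sigma)\}.$$
We obtain the assertion by inserting these two bounds into \eqref{fourier}.
\end{proof}

Theorem \ref{main} follows by applying Theorem \ref{preserve} to an eigenvector. \qed

\subsection{Proof of Corollary \ref{classical}}
Up to commuting operators of finite order, we have
$$T(p)^2=p^{\sum k_i-d}\,e_*,\qquad T_{j,n-j}(p^2)=p^{\sum k_i-n(n+1)}\,T_{n-j}.$$
The first formula is the usual expression of $T(p)$ by the spin character, and the second is the definition. Valuations not above $p$ cause no denominators by Theorem \ref{main}. Let $v(p)=1$. By Theorems \ref{main} and \ref{optimal}, it remains to compute $w_k$ of the right-hand sides. For the first one, we get $\sum_i(k_i-i)-\sum_i|k_i-i|=-2a(k)$.

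For the second one, put $r=n-j<n$ and write $T_r=\sum_{i=0}^r\gamma_ie_i$. We show $v(\gamma_i)=d_i+g(r-i)$ by descending induction on $i$. Set $m=n-i$ and $l=r-i$. For $h=T_r$, the sum $\Gcal_m(0)$ counts the symmetric matrices of size $m$ and rank $l$. By MacWilliams' formula \cite{Mac} and \eqref{G0},
$$\prod_{t=1}^{\lfloor l/2\rfloor}\frac{p^{2t}}{p^{2t}-1}\prod_{t=0}^{l-1}(p^{m-t}-1)=\sum_{0\le t\le l/2}\gamma_{i+2t}\,p^{-d_i-t(m-t)}\binom mt_p.$$
The left-hand side has valuation $g(l)$. By induction, the term with $t\ge1$ on the right has valuation
$$t(m-t+1)+g(l-2t)=g(l)+t(m-2\lfloor l/2\rfloor)>g(l),$$
since $m>l$. Thus $v(\gamma_i)=d_i+g(l)$. Lemma \ref{gauss} (2) now yields $w_k(T_r)=\min_i\{d_i+g(r-i)-s_i(k)\}$, which gives $b_j(k)$. \qed

\section{Applications of integrality to coherent cohomologies}\label{sec3}

From now on, $F=\Q$ and $v(p)=1$. In this section, we prove Theorem \ref{coherent} (1). By Lemmas \ref{gauss} and \ref{machine}, it suffices to show that the action of $h=p^{s_r(k)}e_r$ comes from an endomorphism of $R\Gamma(X,\Ecal)$.

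\subsection{Supports of Hecke correspondences}
The operator $T_i$ is defined by a correspondence $C_i\to X_L\times X_L$, where $C_i$ is a toroidal compactification of a Siegel variety of higher level at $p$. Let $Z\subset X\times_\Ocal X$ be the reduced closure of the union of the images of $C_0,\dots,C_r$, with projections $p_1$ and $p_2$. It is flat over $\Ocal$, and its special fiber $Z_0$ has pure dimension $d$. The special fiber of $X$ is irreducible \cite[Chapter IV]{FC}. Let $\xi$ be its generic point.

\begin{lem}\label{generic}
Both projections send every generic point of $Z_0$ to $\xi$.
\end{lem}
\begin{proof}
By Lan \cite[\S\S6--7]{Lan}, if the cone decomposition of $C_i$ is projective and sufficiently fine, then $C_i$ has a normal projective flat model mapping to $X\times X$, in which the complement of the boundary is fiberwise dense. Hence $Z_0\cap(X^\circ\times X^\circ)$ is dense in $Z_0$. A point of this open set is a pair $(A_1,A_2)$ admitting an isogeny which multiplies the polarization by $p^2$.

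Suppose that $A_1$ lies in the Newton stratum with Newton point $\nu$ and defect $\delta$. This stratum and the reduced Rapoport-Zink space of $A_1$ have dimensions
$$\langle\varrho,\mu_0+\nu\rangle-\delta/2\qquad\text{and}\qquad\langle\varrho,\mu_0-\nu\rangle-\delta/2,$$
respectively (\cite{Ha}, \cite{Zhu}). Here $\mu_0$ is the Siegel cocharacter, $\varrho$ is half the sum of the positive roots, and $\langle2\varrho,\mu_0\rangle=d$. The second number bounds the dimension of the fiber of $p_1$ at $A_1$. Thus the part of $Z_0$ over the stratum has dimension at most $d-\delta$. Since $\delta>0$ outside the ordinary stratum, the generic points of $Z_0$ are ordinary. An ordinary abelian variety has only finitely many subgroup schemes of a given order. Therefore both projections are quasi-finite at these points, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{coherent} (1)}
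Since $Z$ has pure codimension $d$ in the regular scheme $X\times X$, the complex $p_1^!\Ocal_X$ lies in degrees $\ge0$. Its $0$th cohomology $\omega_Z$ is locally a canonical module of $Z$. In particular, $\omega_Z$ is torsion-free and satisfies Serre's condition $(S_2)$. We have
$$\Hom(p_2^*\Ecal,p_1^!\Ecal)=H^0(Z,\mathcal M),\qquad\mathcal M=p_2^*\Ecal^\vee\otimes p_1^*\Ecal\otimes\omega_Z.$$
Any such morphism defines an endomorphism of $R\Gamma(X,\Ecal)$ by pull-back and trace (see \cite[\S2]{FP}). Pushing forward the correspondences on the $C_i$ to $Z_L$, and taking their linear combination, we obtain $\Phi\in H^0(Z_L,\mathcal M)$ which induces $h$. By $(S_2)$, it is enough to show that $\Phi$ is regular at the generic points of $Z_0$. They lie outside the boundary, so we may assume $\Ecal=\Ecal_k$.

Set $A=\Ocal_{X,\xi}$. By Lemma \ref{generic}, $p_1^{-1}(\Spec A)=\Spec B$ is finite over $A$, and its closed points are the generic points of $Z_0$. By duality for finite morphisms,
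$$\mathcal M(\Spec B)=\Hom_A\big(p_2^*\Ecal(\Spec B),\Ecal_\xi\big).$$
After inverting $p$, the element $\Phi$ sends $p_2^*\varphi$ to $h\varphi$, for any rational section $\varphi$ of $\Ecal$.

Take a scalar-valued form $\mathsf E$ of level one and positive weight, with coefficients in $\Z_{(p)}$, whose Fourier expansion is congruent to $1$ modulo $p$. A lift of a high power of the Hasse invariant has this property. The locus $U$ where $\mathsf E\ne0$ in the minimal compactification is affine. The map $\Spec B\to\Spec A\times U$ is a proper immersion, hence a closed immersion. Moreover, the direct image of $\Ecal$ is globally generated on $U$. Consequently, $p_2^*\Ecal(\Spec B)$ is generated over $A$ by the elements $p_2^*\varphi$ with $\varphi=f/\mathsf E^j$, where $f$ is a modular form over $\Ocal$ of the appropriate weight. It remains to prove $h\varphi\in\Ecal_\xi$ for such $\varphi$.

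Every $G(\Q)$-translate of $\mathsf E$ has a non-zero constant term. Thus all translates of $\varphi$ have Fourier expansions, convergent when the imaginary part is large. For $\gamma\in G(\Z)$, the expansion of $\gamma\varphi=(\gamma f)/\mathsf E^j$ is $v$-integral. Since $G(\Z_{(p)})=P(\Z_{(p)})G(\Z)$, this means $v^*(\varphi)\ge0$. The proof of Theorem \ref{preserve} for $e_r$ uses only these expansions, and it shows that the expansion of $h\varphi$ is $v$-integral.

Let $\mathsf E'$ be the product of the translates $g\mathsf E$ over the cosets $gG(\Z_p)$ in the supports of $T_0,\dots,T_r$, normalized to have constant term $1$. It is a form of level one defined over $\Q$. Taking $g\in P(\Z[1/p])$, we see that its expansion is congruent to $1$. Now $(\mathsf E')^jh\varphi$ is a holomorphic modular form over $L$ with a $v$-integral expansion. By the $q$-expansion principle \cite[Chapter V, \S1]{FC}, it is regular at $\xi$, while $\mathsf E'$ is regular and non-vanishing at $\xi$. Hence $h\varphi\in\Ecal_\xi$. \qed

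\section{Optimality of the estimates}\label{sec4}

We call a subset $\Xi\subset(\C^\times)^n$ \emph{$\lambda$-full} if $\inf_{x\in\Xi}v(\hat h(x))=w_\lambda(h)$ for every non-zero $h\in\Hcal$. Note that $w_k=w_{\lambda(k)}$.

\begin{lem}\label{avoid}
Let $\Xi$ be $\lambda$-full and $Y\subset(\C^\times)^n$ a proper Zariski closed subset. For any non-zero $h_1,\dots,h_t$ and any $\epsilon>0$, there exists $x\in\Xi-Y$ such that $v(\hat h_i(x))<w_\lambda(h_i)+\epsilon$ for all $i$. In particular, $\Xi-Y$ is $\lambda$-full.
\end{lem}
\begin{proof}
Take $h_0\ne0$ with $\hat h_0|_Y=0$. The numbers $v(\hat h_i(x))-w_\lambda(h_i)$ are non-negative on $\Xi$. By Lemma \ref{gauss} (1), their sum is the corresponding number for $h_0h_1\cdots h_t$, which can be made smaller than $\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{coherent} (2)}
Fix an imaginary quadratic field $E$ of discriminant $D_E$ in which $p$ splits. We treat two groups $H$ at the same time, each with a virtual admissible representation $\mathcal A$ of $H(\A_\fin)$.
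\begin{itemize}
\item[(Sp)] $H\cong\Sp_{2n}$ is the group of the form $\sum_i\tr_{E/\Q}(y_i\bar y_i'/\sqrt{D_E})$ on $E^n$. We put $\mathcal A=\sum_i(-1)^i\varinjlim_NH^i(X_{N,\C},\Ecal)$ and $\lambda=\lambda(k)$.
\item[(O)] $H$ is the orthogonal group of $\sum_iy_i\bar y_i$ on $E^n$. For an irreducible representation $\tau$ of the compact group $H(\R)$, we put $\mathcal A=\Hom_{H(\R)}(\tau,C^\infty(H(\Q)\backslash H(\A)))$. Let $\lambda_1>\dots>\lambda_n\ge0$ be the infinitesimal character of $\tau$.
\end{itemize}
Integral points of $H$ are defined by the lattice $\Ocal_E^n$. In both cases, the spherical Hecke algebra of $H(\Q_p)$ is $\C[x^{\pm1}]^W$, and $H$ contains the torus $\mathbf T=(E^1)^n$ of elements of norm one. In the case (Sp), we say that a class is \emph{of cuspidal type} if, for some prime $\ell\ne p$, it is isotypic under $H(\Z_\ell)$ for the inflation of a cuspidal representation of $H(\FF_\ell)$.

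Theorem \ref{coherent} (2) is contained in the following proposition.

\begin{prop}\label{full}
The set $\Xi$ of Satake parameters at $p$ occurring in $\mathcal A$ is $\lambda$-full. In the case {\rm(Sp)}, the parameters of classes of cuspidal type already form a $\lambda$-full set.
\end{prop}
\begin{proof}
The inequality $v(\hat h(x))\ge w_\lambda(h)$ on $\Xi$ is Theorem \ref{coherent} (1) in the case (Sp). In the case (O), it is Lafforgue's theorem \cite{Laf} for the definite special orthogonal group.

For the opposite inequality, we may replace $h$ by a non-zero multiple in $\Hcal$, by the argument of Lemma \ref{avoid}. Multiplying by a high power of the sum of the $W$-conjugates of $x_1^nx_2^{n-1}\cdots x_n$, we may assume that $\mu=\mu(h)$ is regular. This means that the numbers $\pm\mu_i$ are pairwise distinct. We isolate one conjugacy class in a trace formula, as in the simple trace formula of Deligne and Kazhdan, and keep track of its valuation.

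\emph{Step 1: the test function.}
The group $\mathbf T(\R)$ fixes a point of the Siegel upper half-space in the case (Sp). Embed $E$ in $\C$ so that the automorphy factor at this point is the inclusion $\mathbf T(\R)\subset(\C^\times)^n$. In the case (O), take either embedding. Choose $u\in E^1$ which is a unit outside $p$, with $e=v(u)>0$. For $j\ge1$, put
$$\gamma=\gamma_j=(z_1,\dots,z_n)\in\mathbf T(\Q),\qquad z_i=u^{j\mu_i}.$$
Its eigenvalues are distinct, and its centralizer is $\mathbf T$.

Let $S_0$ consist of an inert prime $\ell_0$ and the primes $\ell\ne p$ dividing $2D_E$. Let $S_1$ be the set of primes outside $S_0\cup\{p\}$ dividing the discriminant of the characteristic polynomial of $\gamma$. The height of this discriminant grows at most exponentially in $j$, so $\#S_1=o(j)$. Let $K(\ell^s)\subset H(\Z_\ell)$ be the principal congruence subgroup. For a large integer $s$, depending on $j$, set
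$$J_\ell=K(\ell^s)\quad(\ell\in S_0),\qquad J_\ell=\mathbf T(\Z_\ell)K(\ell^s)\quad(\ell\in S_1),$$
and $J_\ell=H(\Z_\ell)$ for the other primes $\ell\ne p$. Give $H(\Z_\ell)$ and $\mathbf T(\Z_\ell)$ volume one. Define $\phi=\bigotimes_\ell\phi_\ell$ by $\phi_p=h^{ej}$ and $\phi_\ell=\vol(J_\ell)^{-1}1_{\gamma J_\ell}$ for $\ell\ne p$. As $\gamma$ normalizes $J_\ell$, the eigenvalues of $\phi_\ell$ are zero or roots of unity. It therefore suffices to prove
\begin{equation}\label{goal}
v(\tr(\phi|\mathcal A))\le ej\,w_\lambda(h)+o(j).
\end{equation}

\emph{Step 2: the trace formula.}
For large $s$, every element of $\gamma J_{\ell_0}$ has distinct eigenvalues and preserves no non-zero isotropic subspace. We claim
\begin{equation}\label{TF}
\tr(\phi|\mathcal A)=\sum_\delta\vol(H_\delta(\Q)\backslash H_\delta(\A_\fin))\,\iota(\delta)\prod_\ell O_\delta(\phi_\ell).
\end{equation}
Here $\delta$ runs over the regular $\R$-elliptic conjugacy classes in $H(\Q)$, and $O_\delta$ is the orbital integral. In the case (O), this is the trace formula for a compact quotient, with $\iota(\delta)=\tr\tau(\delta)$.

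In the case (Sp), we apply the holomorphic Lefschetz formula for correspondences with transversal fixed points \cite[Expos\'e III, \S6]{SGA5} on $X_\C$. A fixed point on the boundary would give, through the minimal compactification, a rational element in the support of $\phi$ stabilizing a proper rational boundary component. This is excluded at $\ell_0$. The interior fixed points come from regular elliptic elements $\delta$, and are transversal. If $z'$ is the automorphy factor of $\delta$ at its fixed point, the local term is $\iota(\delta)=\tr\rho_k(z')/\det(1-\operatorname{Sym}^2z')$. Grouping the fixed points by conjugacy classes gives \eqref{TF}.

The characteristic polynomial of a contributing $\delta$ has roots of absolute value one and coefficients with bounded denominators. It thus lies in a finite set independent of $s$. It is congruent to that of $\gamma$ modulo $\ell_0^s$, and hence equal to it for large $s$.

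For such $\delta$, identify the underlying space with $\Q[\delta]=E^n$. The form becomes the original one with its $i$th summand multiplied by some $a_i\in\Q^\times$. Globally or locally, $\delta$ is conjugate to $\gamma$ if and only if all $a_i$ are norms from $E$. This condition is automatic at $p$.

\emph{Step 3: the orbital integrals away from $p$.}
Let $\delta\in\gamma J_\ell$ have the same characteristic polynomial as $\gamma$. If $\ell\notin S_0\cup S_1$, the lattice is self-dual and free of rank one over $\Z_\ell[\delta]=(\Ocal_E\otimes\Z_\ell)^n$. Thus the $a_i$ can be taken to be units, which are norms of units. Hence $\delta$ is $H(\Z_\ell)$-conjugate to $\gamma$, and $O_\gamma(\phi_\ell)=1$.

Let $\ell\in S_0\cup S_1$. Then $\delta$ is congruent modulo $\ell^s$ to some $t\in\mathbf T(\Z_\ell)$, with $t=\gamma$ if $\ell\in S_0$. If $\ell\in S_1$, then by compactness $t$ is close to one of the $\#W$ conjugates of $\gamma$ under $W$. These conjugations are realized in $H(\Z_\ell)$ and preserve $J_\ell$. Indeed, an inversion is given by $y\mapsto c\bar y$ with a unit $c$ of norm $\pm1$. So assume that $t$ is close to $\gamma$.

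The map $(\mathbf T\backslash H)\times\mathbf T\to H$, $(g,t')\mapsto g^{-1}t'g$, is an analytic isomorphism near $(1,\gamma)$, and its inverse is Lipschitz. For large $s$, it follows that $\delta=g^{-1}t'g$ with $g\in K(\ell^{\lceil s/2\rceil})$ and $t'$ close to $\gamma$. Comparing characteristic polynomials, we get $t'=\gamma$. Since $K(\ell^{\lceil s/2\rceil})/K(\ell^s)$ is abelian,
$$U_\ell=\{g\in K(\ell^{\lceil s/2\rceil})\mid\gamma^{-1}g^{-1}\gamma g\in J_\ell\}$$
is an open pro-$\ell$ subgroup. We obtain
$$O_\gamma(\phi_\ell)=\frac{c_\ell\vol(U_\ell)}{\vol(U_\ell\cap\mathbf T(\Q_\ell))\vol(J_\ell)},$$
where $c_\ell=1$ for $\ell\in S_0$ and $c_\ell=\#W$ for $\ell\in S_1$. Up to a power of $\ell$, this is $[\mathbf T(\Z_\ell):\mathbf T(\Z_\ell)\cap K(\ell)]$ in the first case and $\#W$ in the second. Thus $\prod_{\ell\ne p}O_\gamma(\phi_\ell)$ has valuation $o(j)$.

\emph{Step 4: the valuation of the trace.}
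By Step 3, the numbers $a_i$ of a contributing $\delta$ are local norms at all finite places. By reciprocity and Hasse's norm theorem, they are global norms. Hence only $\gamma$ contributes to \eqref{TF}, and the volume factor is independent of $j$.

Let $\Delta(\gamma)$ be the Weyl denominator. As $\mathbf T$ splits at $p$, the expression of the Satake transform by orbital integrals \cite{Ca} gives
$$O_\gamma(h^{ej})=|\Delta(\gamma)^2|_p^{-1/2}\,c_{ej\mu}(h^{ej}).$$
By Lemma \ref{gauss} (1), its valuation is $v(\Delta(\gamma))+ej\,v(c_\mu(h))$. By Weyl's character formula, $\Delta(\gamma)\iota(\gamma)$ equals $\pm\det(z_i^{\lambda_l})_{i,l}$ in the case (Sp). In the case (O), it equals $\det(z_i^{\lambda_l}+z_i^{-\lambda_l})_{i,l}$ or half of it. The numbers $|\mu_i|$ are distinct, and so are the $\lambda_l$. By the rearrangement inequality, each determinant has a unique term of least valuation. Hence
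$$v(\Delta(\gamma)\iota(\gamma))\le ej\langle\mu,\lambda\rangle+O(1).$$
Adding these valuations, we obtain \eqref{goal}.

\emph{Step 5: classes of cuspidal type.}
In the case (Sp), take a large inert prime $\ell_1\notin S_0$ modulo which $\gamma_1$ has distinct eigenvalues. A character $\theta$ of $\mathbf T(\FF_{\ell_1})$ in general position gives an irreducible cuspidal representation $\kappa$ of $H(\FF_{\ell_1})$ with $\tr\kappa(\gamma_1)=\pm\sum_{w\in W}\theta(w\gamma_1)$ (see \cite{DL}). These sums are bounded, and their mean square over all $\theta$ is $\#W$. The proportion of $\theta$ not in general position tends to zero as $\ell_1$ grows. So we can choose $\kappa$ with $\tr\kappa(\gamma_1)\ne0$.

Take $j\equiv1\pmod{\ell_1+1}$, and replace $\phi_{\ell_1}$ by the idempotent of $\kappa$. By Step 3, this multiplies the trace by a non-zero constant independent of $j$. Thus \eqref{goal} still holds.
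\end{proof}

\subsection{Preliminaries on functorial transfers}
Let $\pi$ be a cuspidal automorphic representation of $\Sp_{2m}(\A)$, unramified at $p$. By the main theorem of \cite{CFK} and its construction in \S2 there, there exists an automorphic representation $\Pi$ of $\GL_{2m+1}(\A)$ which is the local Langlands transfer of $\pi$ at $\infty$, at $p$ and at almost all primes.

\begin{lem}\label{transfer}
Let $m=n_0+t$ with $n_0\ge1$ and $t\ge0$, and fix an integral infinitesimal character of $\Sp_{2m}(\R)$. There exists a proper Zariski closed subset $Y\subset(\C^\times)^{n_0}$ with the following property. Let $\pi$ be as above, with this infinitesimal character. Suppose that its Satake parameter is $(x,p,\dots,p^t)$ at $p$, with $x\notin Y$, and is of the form $(y_\ell,\pm\ell,\dots,\pm\ell^t)$ at almost all $\ell$. Then $\ell^{-1/2}<|y_{\ell,i}|<\ell^{1/2}$ for almost all $\ell$ and all $i$. If $t=0$, then $\pi_\infty$ is tempered.
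\end{lem}
\begin{proof}
Write the cuspidal support of $\Pi$ as $\{\Pi_i|\det|^{r_i}\}$, with $r_i\in\R$ and $\Pi_i$ unitary cuspidal of degree $m_i$. Each $m_ir_i$ is a sum of entries of the infinitesimal character of $\Pi$, so $r_i$ lies in a fixed finite set $I$. Since $\pi$ is unitary, the classification theorem of Jacquet and Shalika \cite{JS} shows that the cuspidal support is stable under $\Pi_i|\det|^{r_i}\mapsto\Pi_i|\det|^{-r_i}$.

The parameters of $\Pi_p$ are the $x_i^{\pm1}$ and the $p^l$ with $|l|\le t$. Let $Y$ be the locus where some $x_i^{\pm1}$ equals $p^{2r}$ times one of these parameters, with $0\ne r\in\pm I$. If $x\notin Y$, the parameters at $p$ of the factors with $r_i\ne0$ are all among the $p^l$. The total degree of these factors is even, and hence at most $2t$.

The parameters of $\Pi_{i,\ell}$ have absolute values strictly between $\ell^{-1/2}$ and $\ell^{1/2}$ by \cite{JS}. Therefore, at almost all $\ell$, the $2t$ parameters $\pm\ell^l$ with $0<|l|\le t$ come from the factors with $r_i\ne0$, and exhaust them. This proves the bound for $y_\ell$.

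If $t=0$, all $r_i$ vanish. Each $\Pi_{i,\infty}$ is then tempered by Clozel's purity lemma \cite[Lemme 4.9]{Cl}. Hence $\Pi_\infty$ and $\pi_\infty$ are tempered.
\end{proof}

\subsection{Proof of Theorem \ref{optimal} (1)}
First, suppose $k_n\ge n+1$. Let $\mathcal V$ be the local system of highest weight $(k_i-n-1)_i$. By \cite[Chapter VI, Theorem 5.5]{FC}, $H^i(X_\C,\Ecal_k(-D))$ is a Hecke-equivariant subquotient of $H_c^{d+i}(X^\circ(\C),\mathcal V)$, which is dual to $H^{d-i}(X^\circ(\C),\mathcal V)$. By Franke \cite{Fr}, the last space is the $(\mathfrak g,K)$-cohomology of the space of automorphic forms. Automorphic forms of cuspidal type are cusp forms.

Thus an eigenclass of cuspidal type in degree $i$, with Satake parameter $x$, gives a cuspidal representation $\pi$ with the same parameter such that $\pi_\infty$ has cohomology in degree $d-i$. If $x$ lies outside the set $Y$ of Lemma \ref{transfer} for $t=0$, then $\pi_\infty$ is tempered. Tempered representations of $\Sp_{2n}(\R)$ have cohomology only in degree $d$, so $i=0$. By Proposition \ref{full} and Lemma \ref{avoid}, the parameters of holomorphic cusp forms of weight $k$ form a $\lambda(k)$-full set.

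Next, suppose $k_n=n$, and put $k'=(k_1,\dots,k_{n-1})$. Then $\lambda(k)=(\lambda(k'),0)$. By the first case, the set $\Xi'$ of parameters of cusp forms of degree $n-1$ and weight $k'$ is $\lambda(k')$-full. For $n=1$, we use the trivial representation of the trivial group.

Let $\pi$ be a holomorphic cuspidal representation giving $x'\in\Xi'$. Let $\chi$ be a Dirichlet character of conductor prime to $p$ with $\chi(-1)=(-1)^n$ and $\chi^2\ne1$. The classical holomorphic Klingen section of weight $k$ belongs to the normalized induction of $\operatorname{sgn}^{k_n}|\cdot|^{k_n-n}\otimes\pi_\infty$. Since $k_n=n$, it lies on the unitary axis, where the Eisenstein series attached to $\chi\otimes\pi$ has no pole. This Eisenstein series is non-zero, because the two parts of its constant term belong to the distinct characters $\chi$ and $\chi^{-1}$. With a spherical section at $p$, we get a holomorphic eigenform of weight $k$ with parameter $(x',\chi(p))$.

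For any odd prime $l\ne p$, we can make $\chi(p)$ a primitive $l$th root of unity. Indeed, $p$ has order $l$ modulo $p^l-1$, and the parity can be corrected by the quadratic character of $E$. These roots of unity $\zeta$ have infinitely many residues. For a given $h$, the polynomial $\hat h(x',\zeta)$ has $w_{\lambda(k')}$ equal to $w_{\lambda(k)}(h)$, except for finitely many residues of $\zeta$. The fullness of $\Xi'$ and Theorem \ref{main} now give \eqref{sharp}. \qed

\subsection{Proof of Theorem \ref{optimal} (2)}
For $k_n\ge n$, the assertion follows from (1) and Lemma \ref{avoid}. If $k_n=0$, then $k=0$, and the constant function, with parameter $(p,\dots,p^n)$, attains the bounds. So assume $1\le n_0:=k_n<n$. Let $H$ be the group of the case (O) on $E^{n_0}$. We use the following facts on theta lifts from $H$ to $\Sp_{2m}$.

\begin{itemize}
\item[(a)] Under \eqref{unitary}, the partition $(k_i-n_0)_i$ defines an irreducible representation $\tau$ of $H(\R)$. Its lift to $\Sp_{2n}(\R)$ is the lowest weight module of weight $k$ \cite{KV}. If $\lambda'$ is the infinitesimal character of $\tau$, then $\lambda(k)$ is $W$-conjugate to $(\lambda',1,\dots,n-n_0)$.

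\item[(b)] Let $\sigma_\ell$ be an irreducible representation of $H(\Q_\ell)$. Its lift is non-zero exactly for $m\ge\fo(\sigma_\ell)$, and then has a unique irreducible quotient $\theta_m(\sigma_\ell)$ \cite{GT}. The first occurrence indices satisfy $\fo(\sigma_\ell)+\fo(\sigma_\ell\otimes\det)=2n_0$ \cite{SZ}.

\item[(c)] Suppose that $\sigma_\ell$ has unramified cuspidal support and $\theta_m(\sigma_\ell)\ne0$. Write $\St$ for the multiset of standard parameters. If $m\ge n_0$, then $\St(\theta_m(\sigma_\ell))$ equals $\St(\sigma_\ell)\cup\{\ell^i\mid|i|\le m-n_0\}$ up to a common sign. If $m<n_0$, then $\St(\sigma_\ell)$ contains $\{\ell^i\mid|i|<n_0-m\}$ \cite{Ku}.

\item[(d)] Let $\sigma$ be an automorphic representation of $H(\A)$. Its global lift $\Theta_m(\sigma)$ is non-zero from some $m\le2n_0$ on, and the first non-zero lift is cuspidal \cite{Ra}. If $m\ge n_0$, all local lifts to $\Sp_{2m}$ are non-zero, and $L(s,\sigma)$ does not vanish at $s=m-n_0+1$, then $\Theta_m(\sigma)\ne0$ \cite[Theorem 1.3]{GQT}.
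\end{itemize}

Let $\sigma$ be automorphic with $\sigma_\infty=\tau$, and spherical at $p$ with parameter $x$. We assume that $x$ lies outside a sufficiently large proper Zariski closed subset $Y$, depending only on $k$. We claim that $(x,p,\dots,p^{n-n_0})$ is the parameter of a holomorphic eigenform of weight $k$ and level prime to $p$.

By (b) and (c), $\fo(\sigma_p)=n_0$. For $n_0\le m\le2n$, Kudla's filtration \cite{Ku} shows that $\theta_m(\sigma_p)$ is a constituent of the representation induced from the character $x$ of $\GL_1^{n_0}$ and the trivial representation of $\Sp_{2(m-n_0)}$. This induced representation is irreducible for $x\notin Y$. Hence $\theta_m(\sigma_p)$ is spherical with parameter $(x,p,\dots,p^{m-n_0})$.

Apply Lemma \ref{transfer} to an irreducible summand of the first non-zero global lift of $\sigma$. By (c), the elements of $\St(\sigma_\ell)$ have absolute value less than $\ell^{1/2}$ for almost all $\ell$. The Euler product of $L(s,\sigma)$ over these primes converges absolutely at $s=n-n_0+1\ge2$. Thus $L(s,\sigma)$ does not vanish there. The same bound and (c) show $\fo(\sigma_\ell)\ge n_0-1$ for almost all $\ell$.

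Twist $\sigma$ by $\det$ at the finitely many primes with $\fo(\sigma_\ell)>n$. If their number is odd, twist also at one further large prime, where $\fo(\sigma_\ell\otimes\det)\le n_0+1\le n$. The result $\sigma'$ is automorphic and agrees with $\sigma$ at $p$ and $\infty$. By (a) and (b), all its local lifts to $\Sp_{2n}$ are non-zero. Hence $\Theta_n(\sigma')\ne0$ by (d). It has an irreducible quotient with components $\theta_n(\tau)$ at $\infty$ and $\theta_n(\sigma_p)$ at $p$. Moreover, $\Theta_n(\sigma')$ is $\theta_n(\tau)$-isotypic at $\infty$, since $H(\R)$ is compact. Taking lowest weight vectors fixed by $G(\Z_p)$, we obtain the claim.

For $h\in\Hcal$, put $h^\flat(x)=\hat h(x,p,\dots,p^{n-n_0})$. By (a), we have $w_{\lambda'}(e_*^\flat)=-s_n(k)=w_k(e_*)$. For $e_r$, choose $i$ so that the $r$ largest entries of $\eta(k)$ are $\lambda_1',\dots,\lambda_i'$ and the $r-i$ largest of $1,\dots,n-n_0$. The coefficient of $(x_1\cdots x_i)^{-1}$ in $e_r^\flat$ is a sum of powers of $p$. The lowest power occurs exactly once, and its exponent is $-s_r(k)+\lambda_1'+\dots+\lambda_i'$. Thus $w_{\lambda'}(e_r^\flat)\le w_k(e_r)$.

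By Proposition \ref{full} in the case (O) and Lemma \ref{avoid}, for any $\epsilon>0$ there exists $\sigma$ as above with $x\notin Y$ such that $v(h^\flat(x))<w_k(h)+\epsilon$ for $h=e_1,\dots,e_n,e_*$. Together with the claim and Theorem \ref{main}, this completes the proof. \qed

\end{document}
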